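\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Surfaces of general type with negative $c_2$]{A short proof of Gu's
theorem on surfaces of general type with negative $c_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_p$ be the infimum of $\chi(\cO_X)/c_1^2$ over all minimal surfaces
$X$ of general type in characteristic $p$. We give a short proof of Y.~Gu's
estimates for $\kappa_p$, including $\kappa_5=1/32$ and $\kappa_p\to 1/12$. One
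elementary count of sections handles all characteristics and all fibre genera
at once. It also recovers the inequality $c_1^2\le 32\chi(\cO_X)$ of Gu, Sun
and Zhou.
\end{abstract}
\maketitle

\section{Introduction}

The geography of surfaces of general type is the study of the constraints on
their Chern numbers. In any characteristic, a minimal surface $X$ of general
type satisfies $c_1^2=K_X^2>0$ and Noether's formula
\begin{equation}\label{noether}
12\chi(\cO_X)=c_1^2+c_2 .
\end{equation}
Over $\mathbb C$ one also has the Bogomolov--Miyaoka--Yau inequality
$\chi(\cO_X)\ge c_1^2/9$. In characteristic $p>0$ this is false, and Raynaud's
surfaces \cite{R} even have $c_2<0$. Shepherd-Barron \cite{SB} proved that
$\chi(\cO_X)>0$ apart from some possible exceptions with $p\le 7$, and asked
whether these occur. Gu \cite{Gu} made the problem quantitative.

\begin{Que}
How large is $\kappa_p:=\inf \chi(\cO_X)/K_X^2$, where $X$ runs over the
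minimal surfaces of general type over algebraically closed fields of
characteristic $p$?
\end{Que}

Our aim is to give a simple proof of his answer.

\begin{Thm}[Main Theorem, {\cite[Theorem 1.3]{Gu}}]\label{main}
The numbers $\kappa_p$ satisfy:
\begin{enumerate}
\item $\kappa_p>0$ for $p>2$;
\item $\kappa_p>\dfrac{p-7}{12(p-3)}$ for $p\ge 7$;
\item $\lim_{p\to\infty}\kappa_p=1/12$;
\item $\kappa_5=1/32$.
\end{enumerate}
\end{Thm}

All four statements will be read off from the following two bounds.

\begin{Thm}\label{bounds}
We have
\begin{align}
\kappa_p&\ge \max\Big\{\frac1{32},\ \frac{p-3}{12p+4}\Big\}
&&\text{for every prime } p,\label{lower}\\
\kappa_p&\le \frac{p^2-4p-1}{4(p-3)(3p+1)}<\frac1{12}
&&\text{for } p\ge 5.\label{upper}
\end{align}
\end{Thm}

\begin{Cor}[\cite{GSZ}]
In every positive characteristic, including $2$, a minimal surface of general
type has $K_X^2\le 32\chi(\cO_X)$, and so $\chi(\cO_X)>0$.
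\end{Cor}

Gu conjectured that the first inequality in \eqref{upper} is an equality. We do
not settle this for $p\ge7$.

We know of two earlier proofs of Theorem~\ref{main}. By \eqref{noether} only
the case $c_2<0$ matters. Both proofs start from Shepherd-Barron's theorem that
$X$ is then fibred in singular rational curves \cite[Theorem~6]{SB}, and from
Tate's theorem on genus change \cite{Ta}. Write $g$ for the arithmetic genus of
the fibres and $q$ for the genus of the base. Gu's proof studies the canonical
and bicanonical systems separately for $p\ge7$, $p=5$ and $p=3$, and reaches
$\kappa_5$ by resolving the singularities of a double cover. The later proof of
Gu, Sun and Zhou \cite{GSZ} runs Xiao's method \cite{X} on Harder--Narasimhan
filtrations with strongly semistable quotients, which exist by a theorem of
Langer. It uses one slope inequality for hyperelliptic fibrations and three
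more for $g=3$, $g=4$ and $g\ge5$. Their constants are better than ours when
$g\ge3$, and Theorem~\ref{bounds} follows from their results. What is new here
is the proof.

The idea is that the single inequality
\begin{equation}\label{key}
K_X^2\ \ge\ 2\deg f_*\omega_X\ \ge\ 2\chi(\cO_X)+2(g+1)(q-1)
\end{equation}
for the fibration $f$ is enough, and that it is easy. We pull $X$ back by a
high power of the Frobenius of the base, and count sections of the pull-back of
$K_X$ by subtracting one fibre at a time. Subtracting fibres until nefness is
lost, and removing the error term by Frobenius, are ideas of Yuan and Zhang
\cite{YZ}. The intersection estimate \eqref{ab} below has its model in
\cite{X}. Those papers bound the contribution of each fibre by Clifford's
theorem. For singular fibres this does not survive the base change, and the
resulting slope inequality is false in general \cite[\S4.2]{GSZ}. We use
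instead only that a proper subspace of $H^0(\omega_F)$ has dimension at most
$g-1$. This works directly on the non-normal pull-back, and it loses nothing
when $g=2$, which is the one case where Theorem~\ref{main} needs a sharp bound.

It then remains to know that $c_2\ge-4(q-1)$ and $2g\ge p-1$. These facts follow
from the theorems of Shepherd-Barron and Tate, but they have short direct
proofs, which we include. Thus no result of \cite{Gu}, \cite{GSZ}, \cite{SB},
\cite{Ta} or \cite{YZ} is used.

Section~\ref{prelim} contains three independent tools. In
Section~\ref{examples} we compute the invariants of Raynaud's surfaces, which
gives \eqref{upper}. In Section~\ref{negative} we prove \eqref{key} and deduce
the theorems.

\begin{Rem}\label{conv}
We work over an algebraically closed field $k$ of characteristic $p>0$.
Surfaces are smooth, connected and projective unless stated otherwise, and
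$\equiv$ is numerical equivalence. A \emph{fibration} is a morphism
$f:X\to C$ onto a smooth projective curve with $f_*\cO_X=\cO_C$. We write $F$
for a general fibre, $g=p_a(F)$ and $q=g(C)$. Besides Riemann--Roch, duality
and the Hodge index theorem, we use these standard facts.
\begin{enumerate}
\item[(a)] $c_2(X)=2-4\dim\Alb_X+b_2(X)$, and $b_2(X)$ is at least the Picard
number of $X$ (see \cite[Chap.~5]{Ba}).
\item[(b)] The generic fibre of a fibration is geometrically integral, so all
but finitely many closed fibres are integral \cite[Chap.~7]{Ba}.
\item[(c)] If a morphism from an irreducible variety to $\mathbb P^r$ has image
of dimension at least $2$, then the preimage of a general hyperplane is
irreducible, though possibly non-reduced \cite[Th\'eor\`eme~6.10]{J}.
\end{enumerate}
\end{Rem}

\section{Preliminaries}\label{prelim}

\subsection{Counting sections on a fibred surface}

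The first lemma is classical (see \cite{Ha}); we recall the argument.

\begin{Lem}\label{bpf}
Let $F$ be an integral projective Gorenstein curve with $p_a(F)\ge1$. Then
$\omega_F$ is globally generated.
\end{Lem}

\begin{proof}
Suppose $P$ is a base point, with ideal sheaf $\fm$. Then
$h^1(\fm\,\omega_F)=2$, so $\mathrm{Hom}(\fm,\cO_F)$ has dimension $2$ by
duality. Hence some non-constant rational function $u$ satisfies
$u\fm\subseteq\cO_F$. If $u\fm\subseteq\fm$, then $u$ is integral over every
local ring of $F$, hence constant. So $u\fm_P=\cO_{F,P}$. This means that $P$ is
a smooth point and that $u$ has just one simple pole. Thus
$u:F\to\mathbb P^1$ is an isomorphism, a contradiction.
\end{proof}

The next lemma is the heart of the paper.

\begin{Lem}\label{count}
Let $Y$ be an integral projective surface, not necessarily normal, with a
morphism onto a smooth curve. Let $F$ be a scheme-theoretic fibre which is
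integral of arithmetic genus $g\ge2$. If $L$ is a nef Cartier divisor on $Y$
with $\cO_F(L)\simeq\omega_F$, then
\[
h^0(Y,L)\le \tfrac12L^2+g .
\]
\end{Lem}

\begin{proof}
As $L^2\ge0$, we may assume $h^0(L)>0$. If $a,b\ge0$ are integers such that
$h^0(L-aF)>0$ and $L-bF$ is nef, then
\begin{equation}\label{ab}
0\le (L-aF)\cdot(L-bF)=L^2-(2g-2)(a+b).
\end{equation}
So we can take both $a$ and $b$ maximal. Since $\cO_F(F)$ is trivial, there are
restriction maps
\[
\rho_j:H^0(Y,L-jF)\longrightarrow H^0(F,\omega_F)\simeq k^g,
\qquad \ker\rho_j=H^0(Y,L-(j+1)F).
\]

Suppose $\rho_j$ is surjective. By Lemma~\ref{bpf}, $|L-jF|$ has no base point
on $F$. Every horizontal curve meets $F$, so it is not in the base locus, and
$L-jF$ has non-negative degree on it. On vertical curves $L-jF$ has the same
degree as $L$. Hence $L-jF$ is nef, and $j\le b$.

Therefore $\operatorname{rank}\rho_j\le g-1$ for $j>b$, and by \eqref{ab}
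\[
h^0(L)=\sum_{j=0}^{a}\operatorname{rank}\rho_j\le (g-1)(a+1)+(b+1)
\le (g-1)(a+b)+g\le\tfrac12L^2+g.\qedhere
\]
\end{proof}

\subsection{Genus change}\label{delta}

Let $f:X\to C$ be a fibration. The map $f^*\omega_C\to\Omega_X^1$ is non-zero
because $F$ is reduced. Let $\Delta\ge0$ be the largest divisor along which it
vanishes, and put $N=f^*K_C+\Delta$. We obtain a section of $\Omega^1_X(-N)$
whose zero scheme is finite, of length
$c_2(\Omega_X^1(-N))=c_2(X)-K_X\cdot N+N^2$. Thus
\begin{equation}\label{c2}
c_2(X)\ge N\cdot(K_X-N),
\end{equation}
with equality if the section has no zeros.

The following bound is due to Tate \cite{Ta}; for its local form see
\cite[Theorem~5.7]{IIL}. We read it off from the equation of a fibre, in the
spirit of the study of quasi-elliptic fibrations in \cite{BM}.

\begin{Lem}\label{tate}
If $\Delta$ has a horizontal component $\Gamma$, then $2g\ge p-1$.
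\end{Lem}

\begin{proof}
Choose a smooth point $P$ of $\Gamma$ lying on an integral fibre $F$, and a
uniformizer $t$ of $C$ at $f(P)$. Choose regular parameters $x,y$ of
$\cO_{X,P}$ such that $\Gamma=\{y=0\}$ and $x$ is non-zero in the domain
$R=\cO_{F,P}=\cO_{X,P}/(t)$.

By hypothesis $dt\in y\,\Omega^1_{X,P}$. So $t|_\Gamma$ has zero differential,
and is the $p$-th power of a function vanishing at $P$. Write $t=(ux)^p+ey$ with
$u,e\in\cO_{X,P}$. From $dt=e\,dy+y\,de$ we see that $y$ divides $e$. Hence
\[
t=u^px^p+cy^2,\qquad c\in\cO_{X,P}.
\]
In $R$ this gives $(cy)^2=-cu^px^p$. So the elements $cy/x^j$ with
$1\le j\le\lfloor p/2\rfloor$ lie in the normalisation $\widetilde R$.

The ring $R/xR=\cO_{X,P}/(x,cy^2)$ has finite length. So $c$ is non-zero in the
discrete valuation ring $\cO_{X,P}/(x)$, and $cy$ is not a multiple of $cy^2$
there. In other words $cy/x\notin R$. It follows that the $cy/x^j$ are linearly
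independent in $\widetilde R/R$: multiplying a relation whose highest index is
$j$ by $x^{j-1}$ would give $cy/x\in R$. Therefore
$g\ge\dim_k\widetilde R/R\ge\lfloor p/2\rfloor$.
\end{proof}

\subsection{Surfaces of maximal Albanese dimension}

The next statement is contained in \cite[Theorem~6]{SB}. We prove it with the
covering trick that Pardini used for the Severi inequality \cite{Pa}.

\begin{Lem}\label{mad}
If $K_X$ is nef and the image of the Albanese morphism $\alpha:X\to A$ is a
surface, then $c_2(X)\ge0$.
\end{Lem}

\begin{proof}
Fix a very ample divisor $H$ on $A$ and put $h=\alpha^*H$, so $h^2>0$. For $n$
prime to $p$, pull back the multiplication $[n]:A\to A$ along $\alpha$, and let
$Y$ be a connected component of the result. We get an \'etale cover
$\pi:Y\to X$, of degree $d$ say, and a generically finite map $\beta:Y\to A$
with $[n]\circ\beta=\alpha\circ\pi$. By Remark~\ref{conv}(c), $\beta^*H\sim eD$
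for an integral curve $D$ and some $e\ge1$. Since $[n]^*H\equiv n^2H$, we have
$en^2D\equiv\pi^*h$, so
\[
0<D^2\le d\,h^2/n^4,\qquad K_Y\cdot D\le d\,(K_X\cdot h)/n^2 .
\]

Let $Q$ be the quotient of $\Alb_Y$ by the image of the Jacobian of the
normalisation of $D$. The map $Y\to Q$ contracts $D$. So the pull-back $M$ of
an ample divisor on $Q$ has $M\cdot D=0$ and $M^2\ge0$, and $M\equiv0$ by the
Hodge index theorem. Thus $Y\to Q$ is constant, $Q=0$, and
$\dim\Alb_Y\le p_a(D)$. By Remark~\ref{conv}(a) and adjunction,
\[
d\,c_2(X)=c_2(Y)\ge 2-4p_a(D)=-2-2D^2-2K_Y\cdot D\ge-4D^2-2K_Y\cdot D .
\]
Hence $c_2(X)\ge-4h^2/n^4-2(K_X\cdot h)/n^2$. Now let $n\to\infty$.
\end{proof}

\section{Examples}\label{examples}

The surfaces below are Raynaud's \cite{R}, and their invariants are computed in
\cite[\S3.1]{Gu}. For completeness we check one of them in coordinates for each
$p\ge5$.

\begin{Prop}\label{raynaud}
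Let $p\ge5$ and $m=(p-3)/2$. There is a minimal surface $X$ of general type
over $k$ with
\[
K_X^2=(p-3)(3p+1)m,\qquad c_2(X)=-4pm,\qquad \chi(\cO_X)=(p^2-4p-1)m/4 .
\]
In particular \eqref{upper} holds.
\end{Prop}

\begin{proof}
\emph{The base.} The projective plane curve $C$ with affine equation
$w^p-w=z^{p-1}$ is smooth of degree $p$, so $2q-2=p(p-3)=2pm$. It has one point
$\infty$ at infinity, and $dz$ generates $\omega_C$ on
$U=C\setminus\{\infty\}$. Hence $dz$ vanishes to order $2pm$ at $\infty$.
Expanding $z$ in a uniformizer $s$ at $\infty$, we get
\[
z=v^p+s^{2pm}z',
\]
where $v\in k[s,s^{-1}]$ and $z'$ is a uniformizer at $\infty$. Let $U'$ be a
neighbourhood of $\infty$ on which $s$ and $z'$ are regular, $dz'$ has no zero,
and $s$ vanishes only at $\infty$.

\emph{The surface.} Glue $\mathbb P^1\times U$ and $\mathbb P^1\times U'$, with
fibre coordinates $x$ and $x'$, by $x=v+s^{2m}x'$. Let $f:X\to C$ be the
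normalisation of this ruled surface in the quadratic extension $y^2=x^p-z$. Over
$U$ it is covered by the two smooth charts
\[
y^2=x^p-z\qquad\text{and}\qquad \eta^2=\xi(1-z\xi^p),
\qquad\text{where } \xi=1/x,\ \eta=y\,\xi^{(p+1)/2}.
\]
Putting $y=s^{pm}y'$ gives $y'^2=x'^p-z'$, so the same description holds over
$U'$ with primed letters. Thus $X$ is smooth and all fibres of $f$ are integral.
Let $\Sigma$ be the section $\xi=\eta=0$ (resp.\ $\xi'=\eta'=0$), and let
$\Gamma$ be the curve $y=0$ (resp.\ $y'=0$).

\emph{The invariants.} On the first chart $(x,y)$ are \'etale coordinates and
$dz=-2y\,dy$. Along $\Sigma$ the functions $(\eta,z)$ are \'etale coordinates,
and $x$, $y$ have poles of order $2$, $p$. So over $U$ the form
$dx\wedge dz/y$ has divisor $(p-3)\Sigma$, and $y$ has divisor $\Gamma-p\Sigma$.
Since $dx\wedge dz/y=s^{(p+2)m}\,dx'\wedge dz'/y'$ and $y=s^{pm}y'$, we get
\[
K_X\equiv(p-3)\Sigma+(p+2)mF,\qquad \Gamma\equiv p\Sigma-pmF .
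\]
Adjunction on $\Sigma\simeq C$ reads $2pm=(p-2)\Sigma^2+(p+2)m$, so
$\Sigma^2=m>0$. Hence $K_X$ is nef with $K_X^2=(p-3)(3p+1)m>0$, and $X$ is
minimal of general type. The same coordinates show that $\Delta=\Gamma$ and that
the section of $\Omega_X^1(-N)$ in \S\ref{delta} has no zeros. Thus
$N\equiv p(\Sigma+mF)$, and equality in \eqref{c2} gives
\[
c_2(X)=p(\Sigma+mF)\cdot(-3\Sigma+2mF)=-4pm .
\]
The value of $\chi(\cO_X)$ follows from \eqref{noether}.
\end{proof}

\section{Surfaces of general type with negative $c_2$}\label{negative}

In this section $X$ is a minimal surface of general type and
$\chi=\chi(\cO_X)$. We begin with the part of the known structure theory
(\cite{SB}, \cite[\S4]{Gu}) that we need.

\begin{Prop}\label{structure}
If $c_2(X)<0$, there is a fibration $f:X\to C$ with
\[
c_2(X)\ge-4(q-1)\qquad\text{and}\qquad g\ge\max\{2,(p-1)/2\}.
\]
\end{Prop}

\begin{proof}
The Albanese image of $X$ is not a point by Remark~\ref{conv}(a), and not a
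surface by Lemma~\ref{mad}. Its Stein factorisation is therefore a fibration
$f:X\to C$. The image of $C$ generates $\Alb_X$, so $\dim\Alb_X\le q$. A fibre
and an ample divisor are numerically independent, so $b_2(X)\ge2$. Hence
$c_2(X)\ge4-4q$, and in particular $q\ge2$.

By the Hodge index theorem $2g-2=K_X\cdot F>0$. If $\Delta$ were vertical, then
$N=f^*K_C+\Delta$ would be equivalent to an effective vertical divisor. Then
$K_X\cdot N\ge0\ge N^2$, and \eqref{c2} would give $c_2(X)\ge0$. So
Lemma~\ref{tate} applies, and $2g\ge p-1$.
\end{proof}

\begin{Thm}\label{slope}
For every fibration $f:X\to C$ with $g\ge2$,
\[
K_X^2\ \ge\ 2\deg f_*\omega_X\ \ge\ 2\chi+2(g+1)(q-1).
\]
\end{Thm}

\begin{proof}
The sheaf $\cE=f_*\omega_X$ is locally free of rank $g$. Let $C'$ be the smooth
projective curve with function field $k(C)^{1/p^n}$. It has genus $q$, and the
natural map $\varphi:C'\to C$ is flat of degree $p^n$. The surface
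$Y=X\times_CC'$ is integral, because it is flat over $C'$ and its generic fibre
is integral by Remark~\ref{conv}(b). The pull-back $L$ of $K_X$ to $Y$ is nef,
with $L^2=p^nK_X^2$. A general fibre of $Y\to C'$ maps isomorphically onto a
general fibre $F$ of $f$, and $L$ restricts to $\omega_F$ on it. By
Riemann--Roch on $C'$, flat base change and Lemma~\ref{count},
\[
p^n\deg\cE-g(q-1)\le h^0(C',\varphi^*\cE)=h^0(Y,L)\le\tfrac12p^nK_X^2+g .
\]
Dividing by $p^n$ and letting $n\to\infty$ gives the first inequality.

For the second, let $\cR$ be $R^1f_*\cO_X$ modulo torsion. Relative duality
gives $\cE\simeq\cR^\vee\otimes\omega_C$. By Serre duality on $C$ and the Leray
spectral sequence,
\[
\chi(\cE)=-\chi(\cR)\ge-\chi(R^1f_*\cO_X)=\chi+q-1 .
\]
So $\deg\cE=\chi(\cE)+g(q-1)\ge\chi+(g+1)(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
Proposition~\ref{raynaud} gives \eqref{upper}, so we prove \eqref{lower}. If
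$c_2(X)\ge0$, then $\chi/K_X^2\ge1/12$ by \eqref{noether}, which is enough.
Otherwise take the fibration of Proposition~\ref{structure}. It satisfies
$4(q-1)\ge-c_2(X)=K_X^2-12\chi$. Theorem~\ref{slope} then yields
$2K_X^2\ge4\chi+(g+1)(K_X^2-12\chi)$, that is,
\[
\frac{\chi}{K_X^2}\ \ge\ \frac{g-1}{12g+8}.
\]
The right side increases with $g$. It equals $1/32$ at $g=2$ and
$(p-3)/(12p+4)$ at $g=(p-1)/2$. Since $g\ge\max\{2,(p-1)/2\}$, we obtain
\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is immediate from \eqref{lower}. So is part (2), because
\[
\frac{p-3}{12p+4}-\frac{p-7}{12(p-3)}=\frac{p+17}{6(p-3)(3p+1)}>0
\qquad(p\ge7).
\]
For $p\ge5$ we have $(p-3)/(12p+4)\le\kappa_p<1/12$, which gives (3). For $p=5$
the bounds \eqref{lower} and \eqref{upper} both equal $1/32$, which gives (4).
\end{proof}

\end{document}
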